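\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\def\In{\mathop{\rm In}\nolimits}
\def\byI{\stackrel{\rm I}{\longrightarrow}}
\def\byII{\stackrel{\rm II}{\longrightarrow}}

\begin{document}

\title{Two-Player Games with Increasing Switching Costs\\ and the Failure of Grid Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of endogenous commitment of Caruana and Einav, two players may revise their actions at the dates of a finite grid, at a cost which increases as a deadline approaches. With two actions per player, the equilibrium is generically the same on all sufficiently fine grids. We show that this grid invariance does not extend to arbitrary finite action sets. It fails for an open set of $5\times6$ payoff matrices, even when both players pay the same cost for every switch. It also fails on open sets of payoffs and costs together, where the outcome can follow any eventually periodic pattern in the number of moves. Deciding whether a given game is grid invariant is PSPACE-hard. The proofs are by explicit backward induction.
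\end{abstract}

\medskip
{\bf Abbreviated title.} Switching costs and grid invariance

\section{Introduction}

We consider two players who may change their actions, at a cost, until a deadline. We ask whether the equilibrium depends on the exact dates at which they can move, once these dates are dense enough. We start with the notation and hypotheses needed to make the question precise.

Fix a deadline $T>0$. Player I has a finite set $A_1$ of actions, called rows, and Player II has a finite set $A_2$ of actions, called columns. The payoff matrix is a map $\pi=(\pi_1,\pi_2):A_1\times A_2\to\mathbb R^2$. By a \emph{cost function} we mean a continuous and strictly increasing function $c$ on $[0,T)$ with $c(0)=0$ and $c(t)\to\infty$ as $t\to T$. A switch of player $i$ from $x$ to $x'$ at time $t$ costs him $C_i(x,x';t)$.

\begin{hypothesis}\label{H}
For $i=1,2$ and $x,x',x''\in A_i$:

(i) $C_i(x,x;\cdot)=0$, and $C_i(x,x';\cdot)$ is a cost function if $x\ne x'$.

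(ii) $C_i(x,x'';\cdot)\le C_i(x,x';\cdot)+C_i(x',x'';\cdot)$.
\end{hypothesis}

\begin{definition}
A grid is a pair $(G_1,G_2)$ of disjoint nonempty finite subsets of $(0,T)$. Its mesh is the largest length of a component of $(0,T)\setminus G_1$ or of $(0,T)\setminus G_2$.
\end{definition}

At each date of $G_i$, player $i$ observes the past and chooses an action. His first choice is free, and every later change is charged according to $C_i$. The pair $a$ of actions in force at time $T$ is the \emph{outcome}. Player $i$ receives $\pi_i(a)$ less the costs which he has paid.

By an \emph{equilibrium} we mean a pure subgame perfect equilibrium in which choices depend only on the date and the current actions. These are the equilibria produced by backward induction, with any rule for breaking ties. In particular, a unique subgame perfect equilibrium is of this kind. Let $V=(V_1,V_2)$ be the continuation payoff. It equals $\pi$ after the last date, and at a date $t$ of Player I other than his first one,
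\begin{equation}\label{rec}
\left\{\begin{array}{l}
V(x,y;t)=V(x^*,y;t+)-\big(C_1(x,x^*;t),\,0\big),\\[2mm]
x^*\in\displaystyle\mathop{\rm argmax}_{x'\in A_1}\big\{V_1(x',y;t+)-C_1(x,x';t)\big\}.
\end{array}\right.
\end{equation}
The recursion at a date of Player II is symmetric.

\begin{definition}\label{GI}
The game $(\pi,C)$ is grid invariant if there are $a\in A_1\times A_2$ and $\eta>0$ such that $a$ is the outcome of an equilibrium on almost every grid of mesh less than $\eta$. Here ``almost every'' refers to Lebesgue measure on the dates, for each number of dates.
\end{definition}

This model was introduced by Caruana and Einav \cite{CE} to explain who acquires the power to commit. Grid invariance is essential for that purpose: without it, the answer is decided by the modeller's choice of dates. They proved that games with two actions per player are generically grid invariant, in a stronger sense than Definition~\ref{GI}, which concerns the outcome only. For two players with arbitrary finite action sets, they gave in \cite{CEapp} an algorithm designed to compute the grid-invariant equilibrium. They noted there that critical dates can trigger one another and merge as the mesh tends to zero. To our knowledge, generic grid invariance beyond the two-by-two case has been neither proved nor disproved.

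Positive results are available in related models. Caruana, Einav and Quint \cite{CEQ} obtained invariance for a bargaining game with increasing concession costs. Doraszelski and Escobar \cite{DE} proved invariance with respect to the order of moves for separable stochastic games with noisy transitions and short periods. See also Lipman and Wang \cite{LW} for switching costs in frequently repeated games.

We show that the theorem of \cite{CE} does not extend to all finite two-player games. There are two different obstructions.

The first one appears in the simplest specification, where every switch of either player costs $c(t)$. Two comparisons made by Player I become ties at the same instant in the continuous-time limit. On a grid they are reversed either at the same move or one move apart, and we build a $5\times6$ game whose outcome records which case occurs. This works for every $c$ and for an open set of payoffs (Theorem~\ref{T1}).

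The second one persists when the costs are perturbed as well. If the costs depend on the actions, however slightly, backward induction can iterate an arbitrary Boolean map, once per round of moves, over a time interval of fixed length (Theorem~\ref{T2}). Hence the outcome can depend, for example, on the parity of the number of moves, and grid invariance is PSPACE-hard to decide. Here we use two standard devices of complexity theory: the representation of a bit by two monotone signals \cite{Gold}, and reduction from the iteration of a Boolean map (see, e.g., \cite{FS}).

Section 2 contains a basic lemma which identifies the outcome from a part of the backward induction. Sections 3 and 4 treat the two obstructions, and Section 5 lists some remaining questions.

\section{Backward induction and a basic lemma}

Call a maximal set of consecutive dates of one player a run. By Hypothesis~\ref{H}, a sequence of switches within a run costs at least as much as the direct switch at the earliest date of the run. So the whole run acts as one application of (\ref{rec}) at that date. We therefore keep only the earliest date of each run. The remaining dates alternate between the players, and the mesh is at most doubled.

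Let $t_1>t_2>\cdots$ be the remaining dates of Player I. \emph{Round $n$} consists of the step of the recursion at $t_n$, followed by the step of Player II at the next earlier date. When we speak of steps and rounds, ``before'', ``after'', ``first'' and ``next'' refer to the order of the backward induction. Along this order, costs strictly decrease.

Fix an equilibrium. At every step we have a \emph{table}, whose entry $a\in A_1\times A_2$ holds a \emph{token}. The token consists of the continuation payoff $v=(v_1,v_2)$ from $a$ and of the resulting final pair of actions, called its \emph{origin}. The initial token of $a$ has payoff $\pi(a)$ and origin $a$. At a step of Player I, each entry either keeps its token or is \emph{overwritten} by a copy of a token of the same column, with $v_1$ reduced by the cost of the switch. Player II acts likewise within rows. Finally, at the two free dates, the player who opens the game selects a line of the table and the other selects an entry in that line.

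A token of origin $a$ satisfies $v_i\le\pi_i(a)$ for $i=1,2$. If equality holds for $i=1$ (resp.\ $i=2$), the token lies in the row (resp.\ column) of $a$. An origin which has disappeared from the table never returns, and is not the outcome.

\begin{lemma}\label{basic}
Consider the table at some step before the two free dates, and let $a\in A_1\times A_2$.

(i) Suppose that all tokens of some column have $v_2>L$, and that $\pi_2(a')\le L$ for every origin $a'\ne a$ present in the table. Then the outcome is $a$.

(ii) Suppose that $a$ holds its initial token, and that $\pi_i(a)>\pi_i(a')$ for $i=1,2$ and every other origin $a'$ present in the table. Then the outcome is $a$.
\end{lemma}

\begin{proof}
(i) A step of Player I copies tokens within the column without changing $v_2$. A step of Player II lowers $v_2$ at no entry. Hence the minimum of $v_2$ over the column stays above $L$. Player II can select this column at his free date, so his equilibrium payoff exceeds $L$. Only the origin $a$ allows this.

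(ii) Every switch from $a$ gives the mover less than staying, so $a$ is never overwritten. If the opening player $i$ selects the line through $a$, then $a$ is the unique best entry of that line for his opponent. Thus player $i$ can secure $\pi_i(a)$, which only the origin $a$ allows.
\end{proof}

\section{Failure of grid invariance under a single cost function}

In this section $c$ is an arbitrary cost function, and $C_i(x,x';t)=c(t)$ for $i=1,2$ and $x\ne x'$. We write $xy$ for the entry in row $x$ and column $y$ of the matrix
\[
\pi^0=\mbox{\footnotesize$
\left[\begin{array}{cccccc}
(200,110)&(50,80)&(-50,80)&(-50,80)&(440,120)&(220,130)\\
(90,60)&(50,0)&(-50,60)&(-50,60)&(390,60)&(138,60)\\
(150,-40)&(-10,-40)&(-50,-100)&(-50,-40)&(390,-40)&(138,-40)\\
(150,-30)&(0,0)&(-50,-30)&(-50,-110)&(390,-95)&(138,-30)\\
(150,-150)&(50,-150)&(-50,-210)&(-110,-150)&(390,-150)&(240,-195)
\end{array}\right]$}.
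\]

\begin{theorem}\label{T1}
Let $|\pi_i-\pi_i^0|\le1/10$ at every entry, for $i=1,2$. Put $\Delta:=\pi_1(11)-\pi_1(42)$ and $\gamma_n:=c(t_n)$. On every sufficiently fine grid, the following holds.

(a) If $\gamma_{m-2}+\gamma_m<\Delta<\gamma_{m-2}+\gamma_{m-1}$ for some $m$, every equilibrium has the outcome $16$.

(b) If $\gamma_{m-1}+\gamma_m<\Delta<\gamma_{m-2}+\gamma_m$ for some $m$, every equilibrium has the outcome $15$.

\noindent
Both cases occur on equally spaced grids of every sufficiently small spacing, and the game is not grid invariant.
\end{theorem}

{\bf Sketch of the Proof.} Player II's favourite entry is $16$. In round $m$, Player I starts to switch at $42$, which sets off a chain of moves removing the origin $16$ in round $m+2$. In case (a) he also starts to switch at $53$ in round $m$. This lets the origin $16$ fill its column in round $m+1$, just in time. Subsection 3.1 computes the table before round $m$, Subsection 3.2 follows the critical rounds, and Subsection 3.3 produces the grids.

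\medskip
In both cases $\gamma_{n-1}+\gamma_n>\Delta$ for $n<m$, and $|\Delta-200|\le0.2$. We take the grid so fine that all costs in rounds $m-2,\dots,m+2$ lie in $[99.8,100.2]$.

Since the cost does not depend on the actions, (\ref{rec}) takes a simple form. In each column, an entry is overwritten if its $v_1$ lies more than $c$ below the maximum of the column, and it then receives a copy of a maximal token. It is kept if the gap is less than $c$. The same holds for $v_2$ in the rows.

\subsection{The table before the critical rounds}

Consider the two chains
\begin{equation}\label{chains}
11\byI21\byII22\byI32\byII33,\qquad 42\byII44\byI54\byII53 .
\end{equation}
An arrow means that the indicated player copies the token on its left, the \emph{source}, into the entry on its right. We call the seven receiving entries \emph{relays}. A relay is \emph{active} once it has been overwritten.

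\begin{lemma}\label{pre}
At the end of round $m-1$, the payoffs in the table are, up to an error less than $1$,
\[
\mbox{\footnotesize$
\left[\begin{array}{cccccc}
(200,110)&(50,80)&(-50,80)&(-50,80)&(440,120)&(220,130)\\
(100,110)&(100,10)&(-50,60)&(-50,60)&(390,60)&(100,10)\\
(150,-40)&(0,10)&(0,-90)&(-50,-40)&(390,-40)&(0,-90)\\
(150,-30)&(0,0)&(-50,-30)&(0,-100)&(390,-95)&(0,-100)\\
(150,-150)&(50,-150)&(-100,-200)&(-100,-100)&(390,-150)&(240,-195)
\end{array}\right]$}.
\]
No token of row $1$ other than that of $11$ has been copied, and only the relays and the entries $26,36,46$ have been overwritten. Moreover, for $n=m$, just before round $n$,
\begin{equation}\label{exact}
\begin{array}{c}
v_1(22)=\pi_1(11)-\gamma_{n-1},\qquad v_1(33)=\pi_1(11)-\gamma_{n-2}-\gamma_{n-1},\\[1mm]
v_1(53)=\pi_1(42)-\gamma_{n-1}.
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Nobody switches while $c>110.2$. We show by induction on the steps that, before round $m$, the only copies are those in (\ref{chains}) and those made into $26,36,46$. Under the induction hypothesis, the maxima of the lines are as follows, single numbers being accurate to $0.1$. Where two values are given, the second applies once the indicated relay is active.
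\[
\begin{array}{c|l||c|l}
\mbox{column}&\mbox{maximum of }v_1&\mbox{row}&\mbox{maximum of }v_2\\ \hline
1&200\mbox{ at }11&1&130\mbox{ at }16\\
2&50,\mbox{ then in }[89,101]\mbox{ at }22&2&60,\mbox{ then }110\mbox{ at }21\\
3&-50,\mbox{ then in }[-11,1]\mbox{ at }33&3&-40,\mbox{ then in }[4,11]\mbox{ at }32\\
4&-50,\mbox{ then }0\mbox{ at }44&4&0\mbox{ at }42\\
5&440\mbox{ at }15&5&-150,\mbox{ then in }[-111,-99]\mbox{ at }54\\
6&240\mbox{ at }56&&
\end{array}
\]
All costs exceed $99$. The only entries which can lie more than $99$ below the maximum of their column are $21,32,54,42,53,26,36,46$. For the rows, they are $22,33,44,53,26,36,46$. We examine these entries.

\emph{The relays.} A relay whose source is an inactive relay lies within $61$ of the maximum of its line, and is kept. Otherwise the source is the unique maximum of that line. The relays $21,22,44,54$ become active when $c$ is close to $110$, and $32,33,53$ when $c$ is close to $105$. On a fine grid, all are active when $c\le104$.

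An active relay is overwritten again at every step of its player. Indeed, the cost has strictly decreased, while that player's payoff at the source has not decreased. This gives each formula in (\ref{exact}) for every $n\le m$ such that the relay concerned is active.

\emph{Player I at $42$ and $53$.} He keeps $42$ while $22$ is inactive, and he keeps $53$ while $33$ or $53$ is inactive. Otherwise, by (\ref{exact}), his gain from switching in round $n$ is
\begin{equation}\label{gain}
\Delta-\gamma_{n-1}-\gamma_n\quad\mbox{at }42,\qquad\qquad
\Delta-\gamma_{n-2}-\gamma_n\quad\mbox{at }53 .
\end{equation}
Both are negative for $n<m$.

\emph{The entries $26,36,46$.} They are kept while $c>102.2$, so all relays are active when they first change. When $c<101.8$, each step of Player I overwrites them with a copy of $56$, whose payoff is about $(240-c,-195)$. Each step of Player II then overwrites them with copies of $21$, $32$ and $42$, respectively. These have $v_1\le101$, so the cycle repeats. None of the three entries is ever copied.

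This completes the induction. The displayed table is obtained by setting all costs equal to $100$.
\end{proof}

\subsection{The critical rounds}

All payoffs in this subsection are given up to an error less than $1$.

\emph{Round $m$.} Player I renews his relays and writes $(140,-195)$ into $26,36,46$. By (\ref{gain}), he also overwrites $42$ with $(0,10)$. He overwrites $53$ with $(-100,-90)$ in case (a), and keeps it in case (b).

Player II then writes $(100,10)$ into $26$ and $(0,-90)$ into $36$. The maximum of row $4$ is now $10$, so he overwrites $44$, $45$ and $46$ with $(0,-90)$. In case (a) the maximum of row $5$ is $-90$, and he overwrites $56$ with $(-100,-190)$. In case (b) that maximum is still $-100$, and $56$ is kept.

\emph{Case (a).} At the beginning of round $m+1$, the values of $v_1$ in column $6$ are
\[
220,\quad100,\quad0,\quad0,\quad-100 .
\]
Player I therefore overwrites the last four entries with copies of $16$. All tokens of the column now have $v_2=\pi_2(16)>125$, whereas $\pi_2<125$ at every other entry of the matrix. By Lemma~\ref{basic} (i), the outcome is $16$.

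\emph{Case (b).} In round $m+1$, the maximum of column $6$ is still $240$. Player I keeps $16$, does not copy it, and writes $(140,-195)$ into $46$. In column $5$ he overwrites $45$ with a copy of $15$, of payoff $(340,120)$. Every other token in row $4$ has an origin different from $15$ and $16$, and hence has $v_2<111$. So Player II overwrites $46$ with $(340,20)$. Row $1$ has not changed, and the origin $16$ is present only at $16$.

In round $m+2$, Player I overwrites $16$, because $340-100>220$. He does not copy it, as it is not maximal in its column. Thus the origin $16$ disappears. Among the remaining origins, $15$ is strictly best for both players, and the entry $15$ holds its initial token. By Lemma~\ref{basic} (ii), the outcome is $15$.

\subsection{Equally spaced grids}

Let $\tau>0$ be small. Give Player I the dates of $t+\tau\mathbb Z$ in $(0,T)$, and Player II those of $t+\tau/2+\tau\mathbb Z$. The functions
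\[
c(t)+c(t-\tau)\;<\;c(t+\tau)+c(t-\tau)\;<\;c(t+\tau)+c(t)
\]
are continuous and strictly increasing in $t$. They take the value $\Delta$ at points $r_1>r_2>r_3$, respectively. Taking $t_{m-1}=t$, we are in case (a) for $r_3<t<r_2$ and in case (b) for $r_2<t<r_1$.

The conditions in (a) and (b) are open in the dates. Each outcome is therefore the only one on a set of arbitrarily fine grids of positive measure. This proves Theorem~\ref{T1}. \qed

\section{Failure on open sets of payoffs and costs}

The two expressions in (\ref{gain}) vanish together in the limit because different switches have equal costs. One might hope to recover grid invariance by making the costs generic too. The next theorem rules this out.

Fix a cost function $c$ and an integer $K\ge100$, and put $\delta:=10^{-2}$ and $\varepsilon:=10^{-3}$. We say that $(\pi,C)$ is \emph{close} to $(\pi^0,C^0)$ if it satisfies Hypothesis~\ref{H} and, for $i=1,2$,
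\[
|\pi_i-\pi^0_i|\le\varepsilon,\qquad |C_i-C_i^0|\le\varepsilon\quad\mbox{whenever }c(t)\le20K .
\]

\begin{theorem}\label{T2}
Let $F:\{0,1\}^k\to\{0,1\}^k$ and $\xi\in\{0,1\}^k$. Let $S$ be the set of integers $N\ge1$ such that the first coordinate of the iterate $F^{N-1}(\xi)$ is $0$. There are a game $(\pi^0,C^0)$, in which each switch costs either $c(t)$ or $(1-6/K)c(t)$, and an entry $z$ with the following property.

For every game close to $(\pi^0,C^0)$ there are dates $0<t_\beta<t_\alpha<T$ such that, on every sufficiently fine grid avoiding these two dates, and in every equilibrium,
\[
\mbox{the outcome is }z\quad\Longleftrightarrow\quad \#\{n:\ t_\beta<t_n<t_\alpha\}\in S .
\]
\end{theorem}

{\bf Sketch of the Proof.} In Subsection 4.1 we represent $F$ by a network which is started by one pulse and read by another. In Subsection 4.2 we turn its wires into rows and its gates into columns. Subsection 4.3 shows that the table follows the network, one round at a time. The cheaper switches serve to erase old signals. In Subsection 4.4 the output of the network decides whether the origin $z$ disappears or fills a column. Subsection 4.5 draws the consequences.

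\subsection{A network which iterates $F$}

The network has a set $W$ of \emph{wires} and a set $U$ of \emph{gates}. Each gate $u$ has a nonempty set $\In(u)\subset W$ of inputs, and each wire $w$ has a set $\In(w)\subset U$ of inputs. Two wires $\alpha,\beta$ have no inputs. Given integers $n_\alpha<n_\beta$, the wires and gates are on or off according to these rules.
\begin{itemize}
\item Everything is off before round $n_\alpha$. The wire $\alpha$ is on in round $n_\alpha$ only, and $\beta$ in round $n_\beta$ only.
\item A gate is on in round $n$ if and only if all its inputs are on in round $n-1$.
\item A wire other than $\alpha,\beta$ is on in round $n$ if and only if one of its inputs is on in round $n$.
\end{itemize}

Our wires are $\alpha$, $\beta$, an output wire $\omega$, and the triples $(j,b,\sigma)$ with $1\le j\le k$ and $b,\sigma\in\{0,1\}$. Write the condition $F_j(\zeta)=b$ as a disjunction of nonempty conjunctions of conditions $\zeta_{j'}=b'$. For each conjunction, the wire $(j,b,\sigma)$ has an input gate whose inputs are the corresponding wires $(j',b',1-\sigma)$. If $\xi_j=b$, it has one more input gate, with the single input $\alpha$. The wire $\omega$ has one input gate, with the inputs $\beta$ and $(1,1,0)$. The index $\sigma$ ensures that
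\begin{equation}\label{no2}
w\in\In(u)\quad\Longrightarrow\quad u\notin\In(w).
\end{equation}

By induction on $n\ge0$, the wire $(j,b,\sigma)$ is on in round $n_\alpha+1+n$ if and only if $F^n(\xi)_j=b$. Put $N:=n_\beta-n_\alpha$. It follows that
\begin{equation}\label{out}
\omega\mbox{ is never on if }N\in S,\qquad \omega\mbox{ is on in round }n_\beta+1\mbox{ only, if }N\notin S .
\end{equation}

\subsection{The game}

Take a new symbol $\bar w$ for each wire $w$ and $\bar u$ for each gate $u$, and set
\[
A_1:=\{w,\bar w:\ w\in W\}\cup\{X,R\},\qquad A_2:=\{u,\bar u:\ u\in U\}\cup\{Y,P,E,Z,B\}.
\]
The switches from $w$ to $\bar w$ and from $u$ to $\bar u$ cost $(1-6/K)c(t)$. All other switches cost $c(t)$. Hypothesis~\ref{H} clearly holds. The payoffs $\pi^0$ are given below. By (\ref{no2}), no entry is listed twice.
\[
\begin{array}{l|l|l}
\mbox{kind}&\mbox{entry}&\pi^0\\ \hline
\mbox{anchors}&(X,u),\ u\in U\cup\{P\}&(1,\,3)\\
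&(w,Y),\ w\in W&(3,\,1)\\
&(\bar w,u),\ w\in\In(u)&(0,\,-K)\\
&(w,\bar u),\ u\in\In(w)&(-K,\,0)\\
&(X,E)&(K+2,\,4)\\ \hline
\mbox{input ports}&(w,u),\ u\in\In(w)&(3-K,\,-K/2)\\ \hline
\mbox{output ports}&(w,u),\ w\in\In(u);\quad(\alpha,E),\ (\beta,E)&(3,\,1-K)\\ \hline
\mbox{triggers}&(\alpha,P)&(1-K+\delta,\,-K/2)\\
&(\beta,P)&(1-K+2\delta,\,-K/2)\\ \hline
\mbox{detector}&(\omega,Z)&(-2K,\,2-K)\\ \hline
\mbox{row }R&z:=(R,Z)&(-5K/2,\,10K)\\
&(R,B)&(-4K,\,9K+3\delta)\\
&\mbox{the other entries of row }R&(-5K/2,\,0)
\end{array}
\]
The remaining entries form the \emph{background}. They have $\pi_2^0=-K/2$. Their $\pi_1^0$ equals $K/2$ in column $E$, $-2K$ in column $Z$, $-4K$ in column $B$, and $-K/2$ elsewhere.

Let $(\pi,C)$ be close to $(\pi^0,C^0)$. Define $t_\alpha,t_\beta,t_B$ by
\[
C_1(w,X;t_w)=\pi_1(X,P)-\pi_1(w,P)\quad(w=\alpha,\beta),\qquad
C_2(B,Z;t_B)=\pi_2(z)-\pi_2(R,B).
\]
Then $c(t_\alpha)$, $c(t_\beta)$ and $c(t_B)$ are within $3\varepsilon$ of $K-\delta$, $K-2\delta$ and $K-3\delta$, respectively. So $t_\alpha>t_\beta>t_B$, and these dates are interior to the \emph{window}
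\[
\{t:\ K-4\delta\le c(t)\le K+\delta\}.
\]
Let $n_\alpha$ and $n_\beta$ be the first rounds with $t_n<t_\alpha$ and $t_n<t_\beta$, respectively. Then $N=n_\beta-n_\alpha$ is the number appearing in Theorem~\ref{T2}. We run the network with these two integers.

In the window, every cost is within $1/20$ of its nominal value $K$ or $K-6$. Each token listed below carries at most two costs of each player. We write $\approx$ for equality up to $1/5$ in each coordinate, and we compute with nominal values. A nominal difference of at least $1$ then decides a comparison.

\subsection{The table follows the network}

\begin{lemma}\label{sim}
On a sufficiently fine grid, the following assertions hold up to and including the first step which overwrites $(\omega,Z)$ or $(R,B)$.

(a) Anchors, background entries and $z$ are not overwritten. Before the window, no entry outside row $R$ is overwritten.

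(b) After each step of Player II, every token of row $R$ is initial or has origin $z$. Player I copies no token of row $R$, and nobody copies the initial token of $(R,B)$.

(c) For $w=\alpha,\beta$, the trigger $(w,P)$ keeps its initial token until round $n_w$. From the step of Player I in that round on, it holds $\approx(1-K,3)$.

(d) If the gate $u$ is on, an input port $(w,u)$ holds $\approx(1-K,3)$ after both steps of the round. If $u$ is off, it holds $\approx(3-K,1-K)$ or $\approx(2-K,4-K)$ after the step of Player I, and $\approx(-K,6-K)$ after that of Player II. The only exception is an initial period, ending before round $n_\alpha$, in which it keeps its initial token.

(e) At the end of a round, an output port in row $w$ holds $\approx(1-K,3-K)$ if $w$ is on, and $\approx(3,1-K)$ if $w$ is off. The only exception is that for $w=\alpha,\beta$, from round $n_w+1$ on, it holds $\approx(2,4-K)$ in the columns of $U$ and $\approx(2,4)$ in column $E$.

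(f) The detector is overwritten exactly when $\omega$ is on, by a token $\approx(1-K,3-K)$.
\end{lemma}

\begin{proof}
We prove all assertions together by induction on the steps of the recursion. Nobody switches while $c>20K$.

\medskip
{\bf Step 1. Row $R$.} When Player II switches in row $R$, a switch to column $Z$ is better for him than a switch to any token of origin other than $z$. If Player I overwrites an entry of row $R$, his cost is less than $5K+3$, so $c<6K$. The new token has $v_2<5$, and Player II overwrites it at the next step, since $10K-6K>5$.

Hence Player I always finds $v_1\le-5K/2+\varepsilon$ in row $R$. Outside row $R$ and column $B$, all tokens have $v_1\ge-2K-\varepsilon$, so he does not copy from row $R$ there. In column $B$ all values of $v_1$ are $\approx-4K$, and he does not switch. He keeps $z$, since a switch in column $Z$ gives him about $-3K$ at best. This proves (b) and the assertion on $z$.

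\medskip
{\bf Step 2. Anchors and background.} Outside column $E$ we have $v_1\le3$, so a switch gives Player I at most $9-K<-K/2$. In column $E$ it gives him at most $8$. In columns $Z$ and $B$ it gives him less than the background value. In a column $\bar u$ we have $v_1\le-K/2$, and a switch gives him at most $6-3K/2<-K$. So he keeps all anchors and background entries. He also keeps the detector, and every entry with $v_1\ge-K/2$ outside column $E$.

Similarly, $v_2\le4$ outside row $R$, so there Player II keeps every entry with $v_2\ge-K/2$. In a row $\bar w$ a switch gives him at most $6-3K/2<-K$. So he too keeps all anchors and background entries.

\medskip
{\bf Step 3. Player I in round $n$.} Consider a column $u\in U$. An output port of a wire which was off in round $n-1$ has $v_1\approx3$ or $2$, and is kept.

An output port $(w,u)$ of a wire which was on has $v_1\approx1-K$. The cheaper switch to the anchor $(\bar w,u)$ gives $6-K$, and every other switch gives at most $3-K$. So this port receives $\approx(6-K,-K)$.

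Now take an input port $(w,u)$ which has lost its initial token. It holds $\approx(-K,6-K)$ or $\approx(1-K,3)$. By (\ref{no2}), the entry $(\bar w,u)$ belongs to the background, so the cheaper switch is useless. The anchors $(\bar w',u)$ give $-K$, and the anchor $(X,u)$ gives $1-K$. If $u$ is off, some input of $u$ was off in round $n-1$. Its output port gives $3-K$ or $2-K$, and Player I copies such a port. If $u$ is on, there is no such port, and he either copies $(X,u)$ or keeps a token of the same nominal value. This gives the values stated in (d).

In column $P$, the best switch from a trigger is to $X$. The definition of $t_\alpha$ and $t_\beta$ gives (c).

In column $E$, the best switch from a port is to $X$, and gives $\approx(2,4)$. A port holding $\approx(3,1-K)$ is therefore kept. A port holding $\approx(1-K,3-K)$ receives $\approx(2,4)$, and retains this nominal value afterwards.

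\medskip
{\bf Step 4. Player II in round $n$.} Consider a row $w\in W$. An input port of a gate which is on has $v_2\approx3$, and is kept. An input port $(w,u)$ which Player I has just overwritten, with $u$ off, has $v_2\le4-K$. The cheaper switch to the anchor $(w,\bar u)$ gives $6-K$, and every other switch gives at most $3-K$. So this port receives $\approx(-K,6-K)$.

At an output port $(w,u)$ with $u\in U$, the cheaper switch leads to the background, by (\ref{no2}). Let first $w\ne\alpha,\beta$. Staying gives $1-K$ or $-K$. The anchors $(w,\bar u')$ give $-K$, and the anchor $(w,Y)$ gives $1-K$. If $w$ is on, one of its input ports gives $3-K$, and the output port receives $\approx(1-K,3-K)$. If $w$ is off, the output port ends the round with $\approx(3,1-K)$. The same options are available at the detector, where staying gives $2-K$. This proves (f).

Let now $w=\alpha$ or $\beta$. Before round $n_w$, the preceding argument for a wire which is off applies, also to the port $(w,E)$. In round $n_w$ the trigger gives $3-K$, so all output ports of row $w$ receive $\approx(1-K,3-K)$. From round $n_w+1$ on, the port $(w,E)$ holds $\approx(2,4)$ by Step 3. It gives $4-K$, which is the best option at the other output ports. This proves (e).

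\medskip
{\bf Step 5. The initial period.} Let $c>K+\delta$. At an initial input port, the best switch gives Player I at most $3-K-\delta+2\varepsilon$, which is less than staying. The same holds for Player II at an initial output port, with $1$ in place of $3$. The other comparisons in Steps 2--4 show that all other initial tokens outside row $R$ are kept, as larger costs only favour staying.

In the window, an initial input port has $v_2\approx-K/2$, so Player II keeps it. Player I overwrites it with a copy of an output port at the latest when $c<K-3\varepsilon$. Since $c(t_\alpha)\le K-7\varepsilon$, on a fine grid this happens before round $n_\alpha$, while everything is off.
\end{proof}

\subsection{The outcome}

We take the grid so fine that round $n_\beta+2$ is completed before the recursion reaches $t_B$.

\emph{Suppose that $N\notin S$.} By (\ref{out}) and Lemma~\ref{sim}, the detector holds $\approx(1-K,3-K)$ at the end of round $n_\beta+1$. At that moment all tokens of origin $z$ lie in row $R$, outside column $B$, and have $v_1\approx-5K/2$.

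At the next step Player I overwrites all of them. In column $Z$, a switch to row $\omega$ gives him $1-2K>-5K/2$. In the other columns concerned, a switch to row $X$ gives him at least $-3K/2$. He copies none of them, as in Step 1. So the origin $z$ disappears, and the outcome is not $z$.

\emph{Suppose that $N\in S$.} The detector is never overwritten. When the recursion passes $t_B$, Player II overwrites $(R,B)$ with a copy of $z$, of payoff $\approx(-5K/2,9K)$. The origin $(R,B)$ disappears.

At the next step Player I copies this token into all other entries of column $B$, since $-5K/2-K>-4K$. All tokens of that column now have $v_2>8K$, while every remaining origin other than $z$ has $\pi_2<5$. By Lemma~\ref{basic} (i), the outcome is $z$. This proves Theorem~\ref{T2}. \qed

\subsection{Consequences}

\begin{corollary}\label{periodic}
Theorem~\ref{T2} holds with any eventually periodic set $S$ of positive integers. If $S$ and its complement are both infinite, no game close to $(\pi^0,C^0)$ is grid invariant.
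\end{corollary}

\begin{proof}
For $k$ large, we can choose distinct points of $\{0,1\}^k$ with prescribed first coordinates, and a map $F$ which runs along them and then enters a cycle. This realizes every eventually periodic $S$.

Given a large $N$, let the dates of Player I be equally spaced by $(t_\alpha-t_\beta)/N$, and those of Player II lie midway between them, avoiding $t_\alpha$ and $t_\beta$. Exactly $N$ dates of Player I lie between $t_\beta$ and $t_\alpha$, and this remains true under small changes of the dates. Taking $N\in S$ and $N\notin S$ gives open sets of arbitrarily fine grids on which the outcome is always $z$ and never $z$, respectively.
\end{proof}

For example, with $k=1$ and $F(\zeta)=1-\zeta$, the outcome is $z$ for one parity of $N$ and not for the other. Since $K$ is arbitrary, the ratio of any two switching costs in $C^0$ can be made as close to $1$ as we wish.

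\begin{corollary}
Fix a cost function $c$. It is PSPACE-hard to decide whether a two-player game with rational payoffs, in which each switch costs $c(t)$ or $0.94\,c(t)$, is grid invariant.
\end{corollary}

\begin{proof}
Consider a deterministic Turing machine working in polynomial space, and an input word. We may assume that the machine halts with its head on the first cell and then keeps its configuration. Encode a configuration cell by cell in the bits $\zeta_2,\dots,\zeta_k$, and let $F$ perform one step of the machine on them. Let $F_1(\zeta)=1$ if and only if the machine is in its accepting state and $\zeta_1=0$. Let $\xi$ encode the initial configuration, with $\xi_1=0$.

Each $F_j$ depends on a bounded number of bits. So the network, and the game $(\pi^0,C^0)$ with $K=100$, can be written down in polynomial time. If the machine rejects, $S$ contains all positive integers, and the game is grid invariant by Theorem~\ref{T2}. If it accepts, the first bit eventually alternates, and the game is not grid invariant by Corollary~\ref{periodic}. Since PSPACE is closed under complement, the assertion follows.
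\end{proof}

\section{Concluding remarks}

Generic grid invariance, known for two actions per player, is false for general finite two-player games. This is so whether ``generic'' refers to the payoffs, for a single given cost function, or to the payoffs and the costs together. Restricting attention to equally spaced alternating grids does not help. For the games above there is no grid-invariant equilibrium for a limiting algorithm to compute.

Our examples fill open sets, but we make no claim that the failure is typical. We have not determined the smallest action sets for which it occurs. In particular, the case where one player has only two actions is left open. It would also be useful to find structural conditions on the payoffs which guarantee grid invariance for any number of actions.

\begin{thebibliography}{9}

\bibitem{CE} G. Caruana and L. Einav, A theory of endogenous commitment. {\it Rev. Econom. Stud.} 75 (2008), 99--116.

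\bibitem{CEapp} G. Caruana and L. Einav, Algorithm for finite-action two-player games. Online appendix to \cite{CE}.

\bibitem{CEQ} G. Caruana, L. Einav and D. Quint, Multilateral bargaining with concession costs. {\it J. Econom. Theory} 132 (2007), 147--166.

\bibitem{DE} U. Doraszelski and J. F. Escobar, Protocol invariance and the timing of decisions in dynamic games. {\it Theor. Econ.} 14 (2019), 597--646.

\bibitem{FS} J. Fearnley and R. Savani, The complexity of all-switches strategy improvement. arXiv:1507.04500.

\bibitem{Gold} L. M. Goldschlager, The monotone and planar circuit value problems are log space complete for P. {\it SIGACT News} 9 (1977), 25--29.

\bibitem{LW} B. L. Lipman and R. Wang, Switching costs in frequently repeated games. {\it J. Econom. Theory} 93 (2000), 149--190.

\end{thebibliography}

\end{document}
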